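\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{satz}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\BT}{\mathcal{BT}}
\newcommand{\CCC}{\mathscr{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfv}{\mathbf{v}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

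\title{The Optimal Partial Inverse\\ of the Truncated Display Functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over every ring in which $p$ is nilpotent, a display of level $n\ge m(e+1)$
and nilpotence order at most $e$ functorially determines a truncated
Barsotti-Tate group of level $m$, and this bound is optimal. More generally,
we determine exactly on which families of truncated displays such a functor exists.
\end{abstract}

\section*{Introduction}

This paper determines how much of a truncated Barsotti-Tate group can be
recovered from its truncated display.

Let $p$ be any prime and let $R$ be a commutative ring in which $p$ is nilpotent.
We write $\BT_n(R)$ for the category of truncated $p$-divisible groups of level $n$
over $R$, and $\DDD_n(R)$ for the category of truncated displays of level $n$ in
the sense of Lau and Zink \cite{LZ}. Levels are positive integers, and
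truncation to level $m$ is written $G\mapsto G(m)$ or $\PPP\mapsto\PPP(m)$.
A $p$-divisible group $X$ has a display $\Phi(X)$ by \cite{L2}.
Whenever $p^tW_n(R)=0$, this construction has a truncated version
\[
\Phi_n:\BT_t(R)\to\DDD_n(R);
\]
see \cite[Proposition 3.2]{LZ}. For $pR=0$ one may take $t=n$.

A group $G$ has nilpotence order $\le e$ if the $(e+1)$-fold Frobenius
kills $G(1)_{R/pR}$. There is a corresponding notion for displays, and the
resulting full subcategories are marked by the upper index $(e)$.

\subsubsection*{The partial inverse in mixed characteristic}

For $pR=0$ and $n\ge m(e+1)$, the main theorem of \cite{LZ} provides a functor
$BT_m:\DDD_n^{(e)}(R)\to\BT_m^{(e)}(R)$ which is inverse to the display functor
up to truncation. For rings with $p^{r+1}R=0$, such a functor is obtained in
\cite[Proposition 3.16]{LZ} by deformation theory, provided that
\begin{equation}\label{Eq:old}
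n\ge(e+1)\max\{m+r,\;r(e+2)+2\}.
\end{equation}
We show that the dependence on $r$ can be removed altogether.

\begin{satz}\label{Th1}
Let $n\ge m\ge1$ and $e\ge0$. If $n\ge m(e+1)$, then for every ring $R$ in which
$p$ is nilpotent there is an additive and exact functor
\[
BT_m:\DDD_n^{(e)}(R)\to\BT_m^{(e)}(R),
\]
compatible with base change, together with natural isomorphisms
\begin{align}
BT_m(\Phi_n(G))&\cong G(m)
&&\text{for $G$ of level $t$, where $p^tW_n(R)=0$,}\label{Eq:inv1}\\
\Phi_l(BT_m(\PPP))&\cong\PPP(l)
&&\text{for every $l$ with $p^mW_l(R)=0$.}\label{Eq:inv2}
\end{align}
If $n<m(e+1)$, then for every $r\ge1$ there are $p$-divisible groups $X_0$ and
$X_1$ of nilpotence order $e$ over $(\ZZ/p^r\ZZ)[z]$ such that
$\Phi(X_0)(n)\cong\Phi(X_1)(n)$ and $X_0(m)\not\cong X_1(m)$.
\end{satz}

This is proved in section \ref{Se:nilp}. For $pR=0$, $t=n$, and $l=m$,
the first part is \cite[Theorem 1]{LZ}.

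\subsubsection*{The exact domain of the partial inverse}

The first part of Theorem \ref{Th1} is a case of a necessary and sufficient
criterion, in which no nilpotence is assumed. Let $\PPP=(P,Q,F,\dot F)$ and
$\PPP'$ be displays over an $\FF_p$-algebra. For a linear map $h:P\to P'$
with $h(Q)\subseteq Q'$ there is a unique linear map $\varphi(h):P\to P'$ with
\[
\varphi(h)\circ\dot F=\dot F'\circ h .
\]
Thus $\varphi$ is a partially defined operator on $\Hom(P,P')$. We define the
\emph{defect} $\delta_n(\PPP,\PPP')$ to be the least integer $\delta\ge0$ such that
$\varphi$ can be applied $n$ times in succession to every element of
$p^\delta\Hom(P,P')$. It is at most $n$ and depends only on the truncations of
level $n$. Over a general ring $R$, the defect is that of the reductions modulo $p$.

Fix a ring $\Lambda$. A \emph{family} $\CCC$ in $\DDD_n$ consists of strictly
full subcategories $\CCC(R)\subseteq\DDD_n(R)$, stable under base change,
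where $R$ runs through the $\Lambda$-algebras in which $p$ is nilpotent.
A \emph{partial inverse of level $m$} on $\CCC(R)$ is a functor
$BT_m:\CCC(R)\to\BT_m(R)$ with natural isomorphisms \eqref{Eq:inv1} for the groups
$G$ such that $\Phi_n(G)\in\CCC(R)$.

\begin{satz}\label{Th2}
Let $n\ge m\ge1$. For a family $\CCC$ in $\DDD_n$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every $\CCC(R)$ has a partial inverse of level $m$.
\item[(b)] Every $\CCC(R)$ with $pR=0$ has a partial inverse of level $m$.
\item[(c)] We have $\delta_n(\PPP,\PPP')\le n-m$ for all $R$ and all
$\PPP,\PPP'\in\CCC(R)$.
\end{enumerate}
In this case there are partial inverses which are additive, exact, and compatible
with base change, and which satisfy \eqref{Eq:inv2}.
\end{satz}

The functor is constructed in section \ref{Se:constr}, and the necessity of (c)
is proved in section \ref{Se:nec}. The construction runs as follows. A morphism of
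truncated displays lifts to a linear map $a$ for which the error $\varphi(a)-a$
has coefficients in $V^nW(R)$. Under condition (c), the error of
$\varphi^n(a)$ is divisible by $p^m$ in a distinguished way, even if $W(R)$ has
$p$-torsion. A linear map together with such a division of its error defines a
homomorphism between the $p^m$-torsion groups.

The criterion also improves the known bound in characteristic $p$ when the dual
groups are nilpotent as well. Let $\DDD_n^{(e,e')}$ be the family, over
$\Lambda=\ZZ$, of the truncations of those displays which have nilpotence order
$\le e$ and whose dual has nilpotence order $\le e'$.

\begin{satz}\label{Th3}
Let $n\ge m\ge1$ and $e,e'\ge1$. The family $\DDD_n^{(e,e')}$ satisfies the
conditions of Theorem \ref{Th2} if and only if
\[
m\le\Big\lfloor\frac n{e+1}\Big\rfloor+\Big\lfloor\frac n{e'+1}\Big\rfloor-\epsilon ,
\]
where $\epsilon=1$ if both $e+1$ and $e'+1$ divide $n$, and $\epsilon=0$ otherwise.
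\end{satz}

This is proved in section \ref{Se:two}.

\subsubsection*{Further consequences and related work}

1) The bounds do not involve the characteristic of $R$. Hence the functors $BT_m$
extend to $p$-adically complete rings, where truncated displays are understood as
compatible systems over the rings $R/p^rR$. No such statement follows from
\eqref{Eq:old}. The constants in the later work of Bartling and Hoff \cite{BH} on
truncated displays also depend on $r$.

\medskip
2) If $R/pR$ is a perfect field, the defect is given by the Hodge slopes of the
iterates of $F$; see Lemma \ref{Le:field}. For an isoclinic group,
$\sup_n\delta_n(\PPP,\PPP)$ is the level torsion studied by Vasiu \cite{Va}.
In that case the loss $n-m$ can be kept bounded as $m$ grows.

\medskip
3) In characteristic $p$ the morphism of stacks $\Phi_n$ is a gerbe by \cite{L2}.
The observation that a partial inverse exists precisely when the automorphisms
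killed by $\Phi_n$ are trivial in level $m$ is due to Lau and Zink
\cite[Lemma 4.4]{LZ}. Drinfeld \cite{Dr} has described the group scheme of these
automorphisms explicitly; see \cite{L3} for $(G,\mu)$-displays. In characteristic
$p$, Theorem \ref{Th2} amounts to a formula for the exponent of this group scheme
(Remark \ref{Re:exp}), which could presumably also be extracted from \cite{Dr}.
In mixed characteristic $\Phi_n$ is not defined on $\BT_n$, so this approach
is not available. We do not claim that partial inverses are unique there.

\medskip
4) Truncated $p$-divisible groups are classified by $F$-gauges in the work of
Gardner and Madapusi \cite{GM}, and $p$-divisible groups by sheared displays in
the work of Hoff and Lau \cite{HL}. These theories replace truncated displays by
richer objects. We do not use them, but Proposition \ref{Pr:hom} is an elementary
instance of the principle of \cite{GM} that truncation of groups corresponds to
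derived reduction modulo $p^m$.

\medskip
The appendix records a slight extension of the classification of formal
$p$-divisible groups by displays. It is not needed for the first part of
Theorem \ref{Th1}.

\tableofcontents

\section{The defect of truncated displays}

From now on $p$ is nilpotent in all base rings, which we may assume to be non-zero.
We write $W=W(R)$, with Frobenius $\sigma$ and Verschiebung $V$, and we put
\[
I=VW,\qquad J=I+pW,\qquad \Fk_n=\{V^n\xi\mid \xi\in W,\ p\xi\in I\}.
\]
Then $W/J=R/pR$, and $W/\Fk_n$ is the ring $\WWW_n(R)$ of \cite[\S1]{LZ}.
The ring $W$ is $I$-adically complete \cite[Proposition 3]{Zi}.
The map $\dot\sigma$ in the next lemma is the usual one attached to the divided
powers on $pR$.

\begin{lemma}\label{Le:witt}
\begin{enumerate}
\item[(i)] If $p\xi\in I$ then $p\xi=V\sigma(\xi)$. Consequently
$\dot\sigma(V\eta+p\xi)=\eta+\sigma(\xi)$ defines a $\sigma$-linear map
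$\dot\sigma:J\to W$ with $p\dot\sigma=\sigma$.
\item[(ii)] If $p^tW_n(R)=0$ then $t\ge n$ and $p^{t-i}=V^{n-i}(p^{t-n})$ for
$0\le i\le n$. In particular $p^{t-n+1}\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=p-V(1)$, so that $p\xi-V\sigma(\xi)=w\xi$. Since $\sigma(w)=0$ we have $wI=0$.
Thus $w\xi=w[\xi_0]$ has the components $w_i\xi_0^{p^i}$. They vanish because
$w_i\in pR$ and $p\xi_0=0$. This proves (i).

In (ii) we have $t\ge n$ because $R$ maps to a field of characteristic $p$.
Write $p^t=V^n\xi$. Applying $\dot\sigma$ repeatedly gives $p^{t-i}=V^{n-i}\xi$
for $0\le i\le n$, and the case $i=n$ determines $\xi$.
\end{proof}

\subsection{The divided Frobenius on linear maps}

Displays are not assumed to be nilpotent. A display $\PPP=(P,Q,F,\dot F)$ has a
normal decomposition $P=T\oplus L$, $Q=IT\oplus L$. It is determined by the
isomorphism $M:T^\sigma\oplus L^\sigma\to P$ which linearises
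$F|_T\oplus\dot F|_L$; here $T^\sigma=W\otimes_{\sigma,W}T$. The formula
$\dot F=M\circ(\dot\sigma\oplus\sigma)$ extends $\dot F$ to $Q+pP=JT\oplus L$.
The extension satisfies
\begin{equation}\label{Eq:Fdot}
\dot F(\xi x)=\dot\sigma(\xi)F(x)\qquad\text{for }\xi\in J,\ x\in P,
\end{equation}
so it is independent of the normal decomposition.

For two displays $\PPP$ and $\PPP'$ we consider the $W$-modules
\[
H=\Hom_W(P,P'),\qquad C=\{h\in H\mid h(Q)\subseteq Q'\},\qquad H_1=C+pH .
\]
The same letters are used for all pairs of displays. Write $h\in H$ as a block
matrix $(h_{ij})$ with $h_{12}:L\to T'$. Then $h$ lies in $C$, resp.\ in $H_1$, iff
$h_{12}$ has coefficients in $I$, resp.\ in $J$. In particular $IH\subseteq C$, and
$H_1=C$ when $pR=0$. For $h\in H_1$ we put
\begin{equation}\label{Eq:phi}
\varphi(h)=M'\begin{pmatrix}\sigma(h_{11})&\dot\sigma(h_{12})\\
p\sigma(h_{21})&\sigma(h_{22})\end{pmatrix}M^{-1},
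\qquad \partial h=\varphi(h)-h .
\end{equation}
We have $\varphi(h)\circ\dot F=\dot F'\circ h$ on $Q+pP$. This characterises
$\varphi(h)$ because $\dot F(Q)$ generates $P$. Hence $\varphi:H_1\to H$ is
independent of all choices, it is $\sigma$-linear, and
$\varphi(h'h)=\varphi(h')\varphi(h)$. The morphisms $\PPP\to\PPP'$ are the
elements $h\in C$ with $\partial h=0$.

For arbitrary $h\in H$ let $\psi(h)=\varphi(ph)$. By \eqref{Eq:Fdot} we have
\begin{equation}\label{Eq:psi}
\varphi(\xi h)=\dot\sigma(\xi)\psi(h)\quad\text{for }\xi\in J,
\qquad\qquad \psi(h)=F'^\sharp\circ\sigma(h)\circ V^\sharp .
\end{equation}
Here $F'^\sharp$ is the linearisation of $F'$, and $V^\sharp:P\to P^\sigma$ is the
linear map with $V^\sharp(\dot Fy)=1\otimes y$.

Let $H_i$ be the domain of $\varphi^i$, that is, $H_0=H$ and
$H_{i+1}=\{h\in H_1\mid\varphi(h)\in H_i\}$. The $H_i$ form a decreasing sequence
of submodules, each stable under composition, and $\varphi^i:H_i\to H$ is
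$\sigma^i$-linear and multiplicative. Induction and \eqref{Eq:psi} show that
$p^iH$ and $V^iW\cdot H$ lie in $H_i$, with
\begin{equation}\label{Eq:iter}
\varphi^i(p^ih)=\psi^i(h),\qquad
\varphi^j(V^i(\xi)h)=V^{i-j}(\xi)\,\psi^j(h)\quad\text{for }0\le j\le i .
\end{equation}

\subsection{Morphisms of truncated displays}

We put
\[
A_n=\{a\in C\mid\partial a\in V^nW\cdot H\},\qquad
K_n=\Fk_nC+V^{n+1}W\cdot H .
\]

\begin{lemma}\label{Le:trunc}
Every truncated display is isomorphic to the truncation of a display. For displays
$\PPP$ and $\PPP'$ we have $K_n\subseteq A_n$, and reduction gives an isomorphism
\[
A_n/K_n\cong\Hom(\PPP(n),\PPP'(n)),\qquad a\mapsto a(n),
\]
compatible with composition. Every $a\in A_n$ lies in $H_{n+1}$, and
\begin{equation}\label{Eq:sum}
\varphi^n(a)=a+\sum_{j=0}^{n-1}\varphi^j(\partial a)\ \in C .
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Proposition 1.8]{LZ}, an object of $\DDD_n(R)$ is given by finitely
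generated projective $\WWW_n(R)$-modules $T$, $L$ and an isomorphism $M$ over
$W_n(R)$. These data lift to $W$. By the same result, a morphism is a block matrix
$h$, where $h_{12}$ has coefficients in $I/V^{n+1}W$ and the other blocks have
coefficients in $\WWW_n(R)$, such that $\varphi(h)=h$ over $W_n(R)$. The group of
all block matrices of this shape is $C/K_n$, because
$\Fk_nI\subseteq V^{n+1}W\subseteq\Fk_n$. This gives the isomorphism.

Let $a\in A_n$. We have $\varphi(a)=a+\partial a$ with $\partial a\in H_n$. So
$a\in H_i$ implies $a\in H_{i+1}$ for $i\le n$. The sum in \eqref{Eq:sum}
telescopes, and its terms lie in $IH$ by \eqref{Eq:iter}.
\end{proof}

\subsection{The defect}

\begin{df}
The defect $\delta_n(\PPP,\PPP')$ is the least integer $\delta\ge0$ such that
$p^\delta H\subseteq H_n$.
\end{df}

\begin{lemma}\label{Le:defect}
We have $\delta_n\le n$ and $\delta_{n+n'}\le\delta_n+\delta_{n'}$. The defect does
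not increase under base change, and it is preserved by reduction modulo $p$.
It depends only on the isomorphism classes of $\PPP(n)$ and $\PPP'(n)$.
\end{lemma}

\begin{proof}
The inequalities follow from $p^nH\subseteq H_n$ and the additivity of $\varphi^n$.
The operator $\varphi$ commutes with base change, and the image of $H$ generates
the corresponding module over the new base. Reduction modulo $p$ is surjective on
$H$, and $H_1$ is the full inverse image of its analogue over $R/pR$.
By induction the same holds for all $H_i$.

An isomorphism $\PPP_1(n)\cong\PPP(n)$ lifts to an element
$a\in A_n\subseteq H_n$, which is bijective by Nakayama's lemma. Every linear map
$P_1\to P'$ has the form $ha$ with $h\in\Hom_W(P,P')$. Hence
$\delta_n(\PPP_1,\PPP')\le\delta_n(\PPP,\PPP')$, and equality holds by symmetry.
The second variable is treated in the same way.
\end{proof}

So the defect is defined for truncated displays of level $n$, and it agrees with
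the number considered in the introduction.

Over a perfect field, a display is a Dieudonn\'e module with $\dot F=p^{-1}F$ and
$Q=\dot F^{-1}P$. Let $\lambda_i^-(\PPP)$ and $\lambda_i^+(\PPP)$ be the least and
the greatest valuation of an elementary divisor of $F^iP\subseteq P$.

\begin{lemma}\label{Le:field}
Over a perfect field we have
\[
\delta_n(\PPP,\PPP')=\max_{0\le i\le n}\big(\lambda_i^+(\PPP)-\lambda_i^-(\PPP')\big).
\]
\end{lemma}

\begin{proof}
The operator $\varphi$ extends to $H[1/p]$ by $\varphi(h)=F'hF^{-1}$, and
$H_1=H\cap\varphi^{-1}(H)$. Thus $p^\delta H\subseteq H_n$ iff
$p^\delta\varphi^i(H)\subseteq H$ for all $i\le n$. Now use
$\varphi^i(H)=\Hom_W(F^iP,F'^iP')$.
\end{proof}

Following \cite{BP}, we call a display or a $p$-divisible group \emph{adjoint
nilpotent} if none of its geometric fibres has both a non-zero \'etale part and a
non-zero multiplicative part. A finite collection of such objects is called
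\emph{admissible} if its direct sum is adjoint nilpotent. For example, every finite
collection of nilpotent displays is admissible. An admissible collection remains
so if an extension of two of its members is added.

\begin{lemma}\label{Le:adm}
A finite collection of displays $\PPP_i$ with $\delta_n(\PPP_i,\PPP_j)<n$ for all
$i$ and $j$ is admissible.
\end{lemma}

\begin{proof}
We may pass to a geometric point. If $\PPP_i$ has an \'etale part then
$\lambda_n^+(\PPP_i)=n$, and if $\PPP_j$ has a multiplicative part then
$\lambda_n^-(\PPP_j)=0$. Apply Lemma \ref{Le:field}.
\end{proof}

\section{Homomorphisms of truncated $p$-divisible groups}

We will use the following known results.
\begin{enumerate}
\item[(F1)] The functor $\Phi$ is additive and compatible with base change and
duality. Over a perfect field it is the covariant Dieudonn\'e equivalence. Over any
$R$ it restricts to an equivalence between infinitesimal $p$-divisible groups and
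nilpotent displays. See \cite[\S2.2 and Theorem C]{L2}; the classification goes
back to \cite{Zi,L1}.
\item[(F2)] If $p^tW_n(R)=0$, the functor $\Phi_n:\BT_t(R)\to\DDD_n(R)$ comes with
isomorphisms $\Phi_n(X(t))\cong\Phi(X)(n)$, natural in the $p$-divisible group $X$.
Both are compatible with base change. See \cite[Proposition 3.2]{LZ} and its proof.
\item[(F3)] Over affine schemes, $p$-divisible groups lift along nilpotent
thickenings. Every $G\in\BT_t(R)$ is of the form $X(t)$ over some faithfully flat
$R$-algebra. See \cite[Th\'eor\`eme 4.4]{Il} and \cite[\S1.3]{L2}.
\end{enumerate}
By Proposition \ref{Pr:app}, every adjoint nilpotent display comes from a
$p$-divisible group, $\Phi$ is fully faithful on admissible collections, and $\Phi$
preserves and reflects short exact sequences. Within an admissible collection we
therefore denote a morphism of displays and the associated homomorphism of groups
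by the same letter. Note that these morphisms form groups without $p$-torsion.

In this section $X,X',X''$ is an admissible collection of $p$-divisible groups
over $R$, with displays $\PPP,\PPP',\PPP''$.

For $b\in H=\Hom_W(P,P')$ let $\EEE_b$ be the display obtained from
$\PPP'\oplus\PPP$ by composing $F$ and $\dot F$ on the left with the automorphism
$\left(\begin{smallmatrix}1&-b\\0&1\end{smallmatrix}\right)$ of $P'\oplus P$.
There is an exact sequence
\[
0\to\PPP'\xrightarrow{\ \iota\ }\EEE_b\xrightarrow{\ \pi\ }\PPP\to0,
\]
which corresponds to an exact sequence $0\to X'\to Y_b\to X\to0$. The inclusion
$s:P\to P'\oplus P$ preserves the modules $Q$, and as a map from $\PPP$ to
$\EEE_b$ it satisfies
\begin{equation}\label{Eq:ds}
\partial s=-\iota b .
\end{equation}
Every extension of $\PPP$ by $\PPP'$ is isomorphic to some $\EEE_b$. Indeed, a
normal decomposition of $\PPP$ yields a linear section $s$ which preserves the
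modules $Q$. Since $\pi\circ\partial s=0$, equation \eqref{Eq:ds} then defines $b$.

Consider the groups
\[
Z_m=\{(a,b)\in C\times H\mid\partial a=p^mb\},\qquad
B_m=\{(p^mc,\partial c)\mid c\in C\}.
\]
By \eqref{Eq:ds}, the morphisms $\rho:\PPP\to\EEE_b$ with $\pi\rho=p^m$ are
exactly the maps
\[
\rho=\iota a+p^ms\qquad\text{with }(a,b)\in Z_m .
\]
The restriction of $\rho:X\to Y_b$ to $X(m)$ is killed by $\pi$. So there is a
unique homomorphism
\[
\langle a,b\rangle_m:X(m)\to X'(m)\qquad\text{with}\qquad
\iota\circ\langle a,b\rangle_m=\rho|_{X(m)} .
\]
This construction commutes with base change.

\begin{prop}\label{Pr:hom}
The map $(a,b)\mapsto\langle a,b\rangle_m$ induces an isomorphism of groups
\[
Z_m/B_m\cong\Hom(X(m),X'(m))
\]
with the following properties.
\begin{enumerate}
\item[(i)] For a morphism $g:\PPP\to\PPP'$ we have $\langle g,0\rangle_m=g(m)$.
\item[(ii)] $\langle a',b'\rangle_m\circ\langle a,b\rangle_m
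=\langle a'a,\;a'b+b'\varphi(a)\rangle_m$.
\item[(iii)] For $t\ge m$, the restriction of $\langle a,b\rangle_t$ to $X(m)$ is
$\langle a,p^{t-m}b\rangle_m$.
\item[(iv)] If $p^mW_l(R)=0$ and $(a,b)\in Z_m$, then $a\in A_l$ and
$\Phi_l(\langle a,b\rangle_m)=a(l)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (i) is clear. A morphism $g:\PPP'\to\PPP''$ gives a morphism
$g\oplus1:\EEE_b\to\EEE_{gb}$, which shows that
\begin{equation}\label{Eq:push}
g\circ\langle a,b\rangle_m=\langle ga,gb\rangle_m .
\end{equation}
Applying this to the two projections and to the sum $\PPP'\oplus\PPP'\to\PPP'$, we
see that $\langle a,b\rangle_m$ is additive in $(a,b)$.

We have $\langle a,b\rangle_m=0$ iff $\rho=p^m\rho_0$ for some morphism $\rho_0$.
Necessarily $\pi\rho_0=1$, so that $\rho_0=\iota c+s$ with $c\in C$ and
$\partial c=b$. Hence the kernel is $B_m$.

Let $f:X(m)\to X'(m)$ be given, and let $Y$ be the push-out of the extension
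$0\to X(m)\to X\to X\to0$ along $f:X(m)\to X'$. This is a $p$-divisible group
and an extension of $X$ by $X'$. It comes with a map $\rho:X\to Y$ such that
$\pi\rho=p^m$ and $\rho|_{X(m)}=\iota f$. Since $Y\cong Y_b$ for some $b$, we obtain
$f=\langle a,b\rangle_m$.

For (ii) we note the identity
\begin{equation}\label{Eq:leibniz}
\partial(a'a)=a'\circ\partial a+\partial a'\circ\varphi(a).
\end{equation}
It shows that $(a'',b'')=(a'a,\,a'b+b'\varphi(a))$ lies in $Z_m$. Let
$\iota',s',\rho'$ be the maps attached to $(a',b')$. By \eqref{Eq:push}, the two
sides of (ii), composed with the monomorphism $\iota'$, are
$\langle\rho'a,\rho'b\rangle_m$ and $\langle\iota'a'',\iota'b''\rangle_m$.
Put $c=s'a$. Then $\rho'a-\iota'a''=p^mc$, and \eqref{Eq:ds} and
\eqref{Eq:leibniz} give
\[
\partial c=p^ms'b-\iota'b'\varphi(a)=\rho'b-\iota'b'' .
\]
So the two pairs differ by an element of $B_m$.

The morphism $1\oplus p^{t-m}:\EEE_{p^{t-m}b}\to\EEE_b$ is compatible with the maps
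$\iota$ and $\rho$ on both sides. This gives (iii).

In (iv) we have $p^m\in V^lW$, so $a\in A_l$. By (F2) the defining equation of
$\langle a,b\rangle_m$ gives $\iota(l)\circ\Phi_l(\langle a,b\rangle_m)=\rho(l)$.
Thus $\Phi_l(\langle a,b\rangle_m)$ and $a(l)$ induce the same map on
$\WWW_l(R)\otimes_WP$. This map determines a morphism of truncated displays by
\cite[Lemma 1.9]{LZ}.
\end{proof}

\section{From truncated displays to groups}\label{Se:constr}

We fix $n\ge m\ge1$. In sections \ref{Se:mor} and \ref{Se:comp} we consider
$p$-divisible groups $X,X',X''$ over $R$ such that every ordered pair of their
displays, equal or not, has defect $\delta_n\le n-m$. They form an admissible
collection by Lemma \ref{Le:adm}.

\subsection{The construction on morphisms}\label{Se:mor}

By assumption there is a $\sigma^n$-linear map
\[
u:H\to H,\qquad u(h)=\varphi^n(p^{n-m}h).
\]
Since $H$ is projective we have $V^nW\cdot H=V^nW\otimes_WH$. In view of
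$\eta V^n(\xi)=V^n(\sigma^n(\eta)\xi)$ we can therefore define an additive map
\[
\theta:V^nW\cdot H\to H,\qquad\theta(V^n(\xi)h)=\xi\,u(h).
\]

\begin{lemma}\label{Le:theta}
Let $k\in V^nW\cdot H$.
\begin{enumerate}
\item[(i)] We have $p^m\theta(k)=\varphi^n(k)$.
\item[(ii)] If $a\in H_n$ can be composed with $k$, then
$\theta(ak)=\varphi^n(a)\theta(k)$, resp.\ $\theta(ka)=\theta(k)\varphi^n(a)$.
\item[(iii)] If $k\in K_n$ then $\theta(k)\in C$ and
$\partial\theta(k)=\theta(\partial k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from \eqref{Eq:iter}, and (ii) holds because $\varphi^n$ is
multiplicative.

For (iii), first let $h\in H_1$. Then
$\varphi(p^{n-m}h)=p^{n-m}\varphi(h)$ lies in $H_n$, so $p^{n-m}h\in H_{n+1}$. Hence
\begin{equation}\label{Eq:u}
u(h)\in H_1\quad\text{and}\quad\varphi(u(h))=u(\varphi(h))\qquad\text{for }h\in H_1 .
\end{equation}
It follows that $\psi u=u\psi$ on $H$. We have to show that $\theta(k)\in C$ and
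$\varphi\theta(k)=\theta\varphi(k)$ for the two kinds of generators of $K_n$.

If $k=V^{n+1}(\eta)h$ with $h\in H$, then $\theta(k)=V(\eta)u(h)\in C$, and
\[
\varphi\theta(k)=\eta\,\psi(u(h))=\theta(V^n(\eta)\psi(h))=\theta\varphi(k).
\]
If $k=V^n(\xi)h$ with $p\xi\in I$ and $h\in C$, then
$\theta(k)\in\xi(C+pH)\subseteq C$ by \eqref{Eq:u}. Lemma \ref{Le:witt} (i) gives
$\varphi(k)=V^{n-1}(p\xi)\varphi(h)=V^n(\sigma(\xi))\varphi(h)$, and so
\[
\theta\varphi(k)=\sigma(\xi)\,u(\varphi(h))=\varphi(\xi u(h))=\varphi\theta(k).
\qedhere
\]
\end{proof}

\begin{prop}\label{Pr:Gamma}
Let $\alpha:\PPP(n)\to\PPP'(n)$ be a morphism, and write $\alpha=a(n)$ with
$a\in A_n$. Then
\[
\Gamma(\alpha)=\langle\varphi^n(a),\,\theta(\partial a)\rangle_m:X(m)\to X'(m)
\]
is defined and independent of the choice of $a$. The map $\Gamma$ is additive and
compatible with composition and base change. For a morphism of displays $g$ we
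have $\Gamma(g(n))=g(m)$.
\end{prop}

\begin{proof}
We have $\varphi^n(a)\in C$ by Lemma \ref{Le:trunc}, and
$\partial\varphi^n(a)=\varphi^n(\partial a)=p^m\theta(\partial a)$ by Lemma
\ref{Le:theta} (i). So the pair lies in $Z_m$. It is additive in $a$. For
$a\in K_n$ it is equal to $(p^m\theta(a),\partial\theta(a))$ and lies in $B_m$, by
Lemma \ref{Le:theta} (i) and (iii). Thus $\Gamma$ is well defined.

For composable $a,a'\in A_n$, both $a'$ and $\varphi(a)$ lie in $H_n$ by Lemma
\ref{Le:trunc}. Equation \eqref{Eq:leibniz} and Lemma \ref{Le:theta} (ii) give
\[
\theta(\partial(a'a))=\varphi^n(a')\,\theta(\partial a)
+\theta(\partial a')\,\varphi^{n+1}(a).
\]
Together with $\varphi^n(a'a)=\varphi^n(a')\varphi^n(a)$ this is the composition
rule of Proposition \ref{Pr:hom} (ii). All steps commute with base change. The last
assertion follows from Proposition \ref{Pr:hom} (i).
\end{proof}

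\subsection{Comparison with the display functor}\label{Se:comp}

\begin{prop}\label{Pr:comp}
\begin{enumerate}
\item[(i)] If $p^tW_n(R)=0$, then $\Gamma(\Phi_n(f))=f(m)$ for every homomorphism
$f:X(t)\to X'(t)$.
\item[(ii)] If $p^mW_l(R)=0$, then $\Phi_l(\Gamma(\alpha))=\alpha(l)$ for every
morphism $\alpha:\PPP(n)\to\PPP'(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write $f=\langle a,b\rangle_t$ and put $b_0=p^{t-m}b$. By Proposition
\ref{Pr:hom} we have $\Phi_n(f)=a(n)$ and $f(m)=\langle a,b_0\rangle_m$. Lemma
\ref{Le:witt} (ii) gives $\partial a=p^tb=V^n(p^{t-n})b$. Hence
$\theta(\partial a)=p^{t-n}u(b)=\varphi^n(b_0)$, and
\[
\Gamma(\Phi_n(f))=\langle\varphi^n(a),\varphi^n(b_0)\rangle_m .
\]
Consider the element
\[
c=\sum_{j=0}^{n-1}\varphi^j(b_0)=p^{t-n}\sum_{j=0}^{n-1}\varphi^j(p^{n-m}b).
\]
It lies in $p^{t-n}H_1$ because $p^{n-m}b\in H_n$. Since $p^{t-n+1}\in I$ we
conclude that $c\in C$. We have $p^mc=\varphi^n(a)-a$ by \eqref{Eq:sum}, and
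$\partial c=\varphi^n(b_0)-b_0$. So the two pairs differ by an element of $B_m$.

(ii) Note that $l\le m$ by Lemma \ref{Le:witt} (ii). Let $\alpha=a(n)$. By
Proposition \ref{Pr:hom} (iv) we have to show that $\varphi^n(a)-a\in K_l$. By
\eqref{Eq:sum} and \eqref{Eq:iter} this difference is a sum of terms
\[
V^i(\xi)\,\psi^{n-i}(h)\qquad\text{with }1\le i\le n .
\]
For $i>l$ such a term lies in $K_l$ by definition. For $i\le l$ we have
\[
\psi^{n-i}(h)=p^{m-i}\varphi^{n-i}(p^{n-m}h)\in p^{m-i}H_1 ,
\]
and Lemma \ref{Le:witt} (ii) gives
\[
p^{m-i}V^i(\xi)=V^i\big(\xi\,V^{l-i}(p^{m-l})\big)
=V^l\big(\sigma^{l-i}(\xi)p^{m-l}\big)\in\Fk_l .
\]
So the term lies in $\Fk_lH_1$. This module is contained in $K_l$ because
$p\Fk_l\subseteq V^{l+1}W$.
\end{proof}

\subsection{The functor}

\begin{proof}[Proof of Theorem \ref{Th2}, (c) $\Rightarrow$ (a) and the last assertion]
Let $\tilde\CCC(R)$ be the category whose objects are the $p$-divisible groups $X$
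over $R$ with $\Phi(X)(n)\in\CCC(R)$, and whose morphisms are the morphisms between
these truncated displays. Every object of $\CCC(R)$ lifts to a display. This display
is adjoint nilpotent by Lemma \ref{Le:adm}, so it comes from a $p$-divisible group.
Hence $\tilde\CCC\to\CCC$ is an equivalence of fibred categories. By Proposition
\ref{Pr:Gamma}, the rules $X\mapsto X(m)$ and $\alpha\mapsto\Gamma(\alpha)$ define
a functor $\tilde\CCC\to\BT_m$ which is additive on morphisms and compatible with
base change. Composing with a quasi-inverse of the equivalence we obtain $BT_m$.
Proposition \ref{Pr:comp} (ii) gives \eqref{Eq:inv2}.

Let $p^tW_n(R)=0$ and let $G\in\BT_t(R)$ with $\Phi_n(G)\in\CCC(R)$. An isomorphism
$G\cong X(t)$, if one exists, induces an isomorphism
\[
\eta_G:BT_m(\Phi_n(G))\cong X(m)\cong G(m).
\]
By Proposition \ref{Pr:comp} (i), $\eta_G$ is natural with respect to all
homomorphisms between such groups $G$. In particular it is independent of the
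choice of $G\cong X(t)$, and it commutes with base change. For arbitrary $G$, such a
choice exists over a faithfully flat $R$-algebra $R'$ by (F3). The two pull-backs
of $\eta_{G_{R'}}$ to $R'\otimes_RR'$ agree, so it descends to $R$. Naturality can
be checked after faithfully flat base change. This proves \eqref{Eq:inv1}.

Finally consider a short exact sequence with terms in $\CCC(R)$, and lift its outer
terms to displays $\PPP'$ and $\PPP$. Without the operators $F$ and $\dot F$ the
sequence splits, since the linear data of a truncated display form a projective
object; see \cite[\S3.2]{LZ}. The structure matrix of the middle term is then block
triangular. Hence the sequence is isomorphic to the truncation of
$0\to\PPP'\to\EEE_b\to\PPP\to0$ for some $b$. Its image under $BT_m$ is
$0\to X'(m)\to Y_b(m)\to X(m)\to0$, which is exact.
\end{proof}

\section{Homomorphisms killed by the display functor}\label{Se:nec}

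Again let $n\ge m\ge1$.

\begin{prop}\label{Pr:nec}
Let $pR=0$, and let $X,X'$ be an admissible pair of $p$-divisible groups over $R$
with displays $\PPP,\PPP'$. Assume that for every $R$-algebra $S$, every
homomorphism $f:X(n)_S\to X'(n)_S$ with $\Phi_n(f)=0$ satisfies $f(m)=0$. Then
$\delta_n(\PPP,\PPP')\le n-m$.
\end{prop}

\begin{proof}
At every geometric point one of the operators $V^\sharp$ and $F'^\sharp$ is
nilpotent modulo $p$. By \eqref{Eq:psi}, the Frobenius-linear endomorphism $\psi$ of
the finitely generated projective $R$-module $H/IH$ is nilpotent at every geometric
point. So some power of it has nilpotent coefficients, and a higher power is zero.
We fix $N$ with $\psi^N(H)\subseteq IH$.

Suppose that $h\in H$ and that $h_0=p^{n-m}h$ does not lie in $H_n$. Then
$h_0\in H_j\setminus H_{j+1}$ for some $j<n$. The elements $h_i=\varphi^i(h_0)$
satisfy $h_i\in C$ for $i<j$, and $h_j\notin C$. Put
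\[
S=R[x]/(x^{p^j+1}),\qquad y=x^{p^j}.
\]
We denote the modules $H$ and $C$ over $S$ by $H_S$ and $C_S$. Since $x^{p^n}=0$ we
have $p^n[x]=0$ in $W(S)$, so $f=\langle0,[x]h\rangle_n$ is defined. By
Proposition \ref{Pr:hom} (iv) we have $\Phi_n(f)=0$. Therefore
$f(m)=\langle0,[x]h_0\rangle_m$ is zero. This means that there is a $c'\in C_S$
with $p^mc'=0$ and $\partial c'=[x]h_0$. The element
\[
c=c'+\sum_{i=0}^{j-1}[x^{p^i}]h_i\in C_S
\]
satisfies $p^nc=0$ and
\begin{equation}\label{Eq:c}
\partial c=[y]h_j .
\end{equation}
Over $S/yS$ the map $c$ is thus a morphism of displays killed by $p^n$, hence zero.

The ideal $yS$ has square zero and is a free $R$-module with basis $y$. So $W(yS)$
is the product of its submodules $V^i[yS]$, and it is killed by $I$. Accordingly
we write
\[
c=(c_i)_{i\ge0}\in W(yS)\otimes_WH=\prod_{i\ge0}V^i[yS]\otimes_WH .
\]
For $g\in H$ we have $[y]g\in C_S$ iff $g\in C$. Now $c_0=[y]g$ for some $g\in H$,
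and $c_0\in C_S$ because $c-c_0$ has coefficients in $VW(S)$. Hence $g\in C$ and
$\varphi(c_0)=[y^p]\varphi(g)=0$. On the remaining components, $\varphi$ acts by
$V^{i+1}[z]\otimes g\mapsto V^i[z]\otimes\psi(g)$. So \eqref{Eq:c} reads
\[
\varphi(c_1)-c_0=[y]h_j,\qquad\varphi(c_{i+1})=c_i\quad\text{for }i\ge1 .
\]
It follows that $c_1=\varphi^N(c_{N+1})=0$. Then $[y]h_j=-c_0$ lies in $C_S$, so
$h_j\in C$. This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Th2}]
It remains to show that (b) implies (c). By Lemma \ref{Le:defect} we may assume
that $pR=0$. Let $\PPP$ and $\PPP'$ be displays whose truncations lie in $\CCC(R)$.
The naturality of \eqref{Eq:inv1} has the following consequence.
\begin{enumerate}
\item[($*$)] Let $S$ be an $R$-algebra and let $f$ be a homomorphism between objects
of $\BT_n(S)$ whose truncated displays lie in $\CCC(S)$. If $\Phi_n(f)=0$ then
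$f(m)=0$.
\end{enumerate}
Suppose that the pair $\PPP,\PPP'$ is not admissible. Then over some geometric
point $\Spec k$ there are groups $Y$ and $Y'$, each corresponding to one of the two
displays, with direct summands $\QQ_p/\ZZ_p$ and $\mu_{p^\infty}$ respectively. Over
$k[x]/(x^{p^n})$ let $f$ be the composition
\[
Y(n)\to\ZZ/p^n\ZZ\xrightarrow{\ 1\mapsto1+x\ }\mu_{p^n}\to Y'(n).
\]
The middle arrow is killed by $\Phi_n$ according to \cite[Proposition 4.2]{LZ}. But
$f(m)\ne0$ since $(1+x)^{p^{n-m}}\ne1$. This contradicts ($*$).

So the pair is admissible and comes from $p$-divisible groups over $R$. Now ($*$)
and Proposition \ref{Pr:nec} give (c).
\end{proof}

\begin{remark}\label{Re:exp}
For a homomorphism $f$ of level $n$, the condition $f(m)=0$ is equivalent to
$p^{n-m}f=0$. Let $X$ be a $p$-divisible group over an $\FF_p$-algebra with display
$\PPP$. The preceding proof and Proposition \ref{Pr:comp} (i) show that the group
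scheme of those endomorphisms of $X(n)$ which are killed by $\Phi_n$ has exponent
exactly $p^{\delta_n(\PPP,\PPP)}$.
\end{remark}

\section{Nilpotent truncated displays}\label{Se:nilp}

Let $pR=0$. A display has nilpotence order $\le e$ iff the iterate
$(V^e)^\sharp:P\to P^{\sigma^e}$ maps $Q$ into $IP^{\sigma^e}$. This condition
depends only on the truncation of level $1$, and it corresponds under $\Phi$ to the
condition for groups; see \cite[Definition 1.11 and Lemma 1.14]{LZ}. For general
$R$ one passes to $R/pR$.

\subsection{The bound $n\ge m(e+1)$}

\begin{prop}\label{Pr:one}
If $\PPP$ has nilpotence order $\le e$, then for every display $\PPP'$ we have
\[
\delta_n(\PPP,\PPP')\le n-\lfloor n/(e+1)\rfloor .
\]
\end{prop}

\begin{proof}
We may assume that $pR=0$. By \eqref{Eq:psi} the map $\varphi^e(p^eh)=\psi^e(h)$
factors through $(V^e)^\sharp$. It therefore maps $Q$ into $IP'$ and lies in $C$.
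Thus $\delta_{e+1}\le e$. Write $n=q(e+1)+r$ with $0\le r\le e$. Lemma
\ref{Le:defect} gives $\delta_n\le qe+r=n-q$.
\end{proof}

The first part of Theorem \ref{Th1} follows from this proposition and Theorem
\ref{Th2}. The functor takes values in $\BT_m^{(e)}$ because it sends $\Phi(X)(n)$
to $X(m)$.

For the lower bounds we use the following displays, which are defined over every
$R$. Let $\MMM=(W,I,\sigma,\dot\sigma)$ be the multiplicative display of rank one.
For $e\ge1$ let $\NNN_e$ be the display with basis $x_0,\dots,x_e$, where $T=Wx_0$
and $L=Wx_1\oplus\dots\oplus Wx_e$, and
\[
Fx_0=x_1,\qquad\dot Fx_i=x_{i+1}\quad\text{for }1\le i\le e,\qquad x_{e+1}:=x_0 .
\]
It has nilpotence order $e$, and its dual $\NNN_e^t$ has nilpotence order $1$.

The inequalities $m\le n<m(e+1)$ force $e\ge1$. Hence the next proposition
completes the proof of Theorem \ref{Th1}.

\begin{prop}\label{Pr:sharp}
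Let $e\ge1$ and $1\le n<m(e+1)$. Assume that there are a homomorphism from $R$ to a
field $k$ and an element $z\in R$ whose image in $k$ is not a $p$-th power. Then
there are $p$-divisible groups $X_0$ and $X_1$ of nilpotence order $e$ over $R$ with
$\Phi(X_0)(n)\cong\Phi(X_1)(n)$ and $X_0(m)\not\cong X_1(m)$.
\end{prop}

\begin{proof}
Let $\PPP=\NNN_e$ and $\PPP'=\MMM$, with associated groups $X$ and $X'$. Define
$b\in H$ by $b(x_1)=V^n[z]$ and $b(x_i)=0$ for the other basis vectors. We take
$X_0=X'\oplus X$ and $X_1=Y_b$. Their displays $\EEE_0$ and $\EEE_b$ have the same
truncation of level $n$, and in particular the same nilpotence order $e$.

To show that $X_0(m)\not\cong X_1(m)$ we may assume that $R=k$. An isomorphism would
preserve the multiplicative parts $X'(m)$. So $\pi:X_1(m)\to X(m)$ would have a
section $\langle a_1,b_1\rangle_m$. By Proposition \ref{Pr:hom} and \eqref{Eq:push}
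we have $(\pi a_1,\pi b_1)=(1+p^mc,\partial c)$ for some $c$. After subtracting
$(p^msc,\partial(sc))$ we may assume that $a_1=s+\iota a_2$ and $b_1=\iota b_2$
with $a_2\in C$ and $b_2\in H$. By \eqref{Eq:ds} the equation
$\partial a_1=p^mb_1$ becomes
\begin{equation}\label{Eq:b}
b=\partial a_2-p^mb_2 .
\end{equation}

Consider the additive map
\[
\ell:H\to W,\qquad\ell(h)=\sum_{i=1}^{e+1}V^{i-1}(h(x_i)).
\]
For $h\in C$ we have $\varphi(h)(x_1)=\sigma(h(x_0))$ and
$\varphi(h)(x_{i+1})=\dot\sigma(h(x_i))$ for $1\le i\le e$. Hence
$\ell(\partial h)=(\sigma-V^e)(h(x_0))$, and \eqref{Eq:b} implies that
$V^n[z]\in(\sigma-V^e)W+p^mW$. The operators $\sigma$ and $V$ commute, and
$p^m=V^m\sigma^m$ is congruent to $V^{m(e+1)}$ modulo $\sigma-V^e$. As
$n<m(e+1)$, we find $\eta\in W$ with
\[
V^n[z]\equiv(\sigma-V^e)(\eta)\mod V^{n+1}W .
\]
Since $e\ge1$, the first non-zero component of $(\sigma-V^e)(\eta)$ is a $p$-th
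power. This contradicts the choice of $z$.
\end{proof}

\subsection{Displays with nilpotent dual}\label{Se:two}

\begin{proof}[Proof of Theorem \ref{Th3}]
Put
\[
q_i=\Big\lfloor\frac i{e+1}\Big\rfloor,\qquad
q_i'=\Big\lfloor\frac i{e'+1}\Big\rfloor,\qquad
\nu_i=i-q_i-q_i',\qquad\delta=\max_{0\le i\le n}\nu_i .
\]
We have $\nu_i<\nu_{i-1}$ exactly when both $e+1$ and $e'+1$ divide $i$, and in that
case $\nu_{i-1}=\nu_i+1=\nu_{i+1}$. Hence $\delta=\nu_n+\epsilon$. By Theorem
\ref{Th2} it suffices to show that $\delta$ is the greatest defect which occurs in
$\DDD_n^{(e,e')}$.

Over a perfect field, the definition of $\NNN_e$ gives
$\lambda_i^+(\NNN_e)=i-q_i$, and by duality $\lambda_i^-(\NNN_{e'}^t)=q_i'$. So
$\delta_n(\NNN_e,\NNN_{e'}^t)=\delta$ by Lemma \ref{Le:field}. The truncations of
both displays belong to the family.

For the upper bound let $\PPP$ and $\PPP'$ be displays as in the definition of the
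family. We may assume that $pR=0$. Let $\PPP^{(i)}$ be the base change of $\PPP$
under the $i$-th power of the Frobenius of $R$. The maps
\[
\bff=V^\sharp=\diag(p,1)M^{-1},\qquad\bfv=F^\sharp=M\diag(1,p)
\]
are morphisms $\PPP\to\PPP^{(1)}$ and $\PPP^{(1)}\to\PPP$, whose compositions are
equal to $p$. They correspond to the Frobenius and the Verschiebung of the
$p$-divisible group \cite[\S\S2.1, 2.2]{L2}. We use these letters for all displays.
For every linear map $g$, formula \eqref{Eq:phi} shows that $pg$, $g\bfv$, and
$\bff g$ lie in $C$, with
\begin{equation}\label{Eq:three}
\varphi(pg)=\bfv\,\sigma(g)\,\bff,\qquad
\varphi(g\bfv)=\bfv\,\sigma(g),\qquad
\varphi(\bff g)=\sigma(g)\,\bff .
\end{equation}

By assumption, the morphism $\bff^{e+1}$ of $\PPP$ and the morphism $\bfv^{e'+1}$ of
$\PPP'$ are divisible by $p$. The groups of morphisms have no $p$-torsion, so we get
well-defined morphisms
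\[
f_i=p^{-q_i}\bff^i:\PPP\to\PPP^{(i)},\qquad
v_i=p^{-q_i'}\bfv^i:\PPP'^{(i)}\to\PPP' .
\]
For $h\in H$ and $0\le i\le n$ put $h_i=p^{\delta-\nu_i}\,v_i\,\sigma^i(h)\,f_i$.
We claim that $h_i\in C$ and $\varphi(h_i)=h_{i+1}$ for $i<n$.

If $\nu_i<\delta$ this follows from the first identity in \eqref{Eq:three}. If
$\nu_i=\delta$ then $\nu_{i+1}\le\nu_i$, so $q_{i+1}=q_i+1$ or $q_{i+1}'=q_i'+1$.
In the first case $f_i=\bfv f_{i+1}$, and the second identity gives
\[
\varphi(h_i)=v_i\,\bfv\,\sigma^{i+1}(h)\,f_{i+1}
=p^{q'_{i+1}-q'_i}\,v_{i+1}\,\sigma^{i+1}(h)\,f_{i+1}=h_{i+1}.
\]
In the second case $v_i=v_{i+1}\bff$, and the third identity applies in the same
way. This proves the claim. Therefore $p^\delta h=h_0$ lies in $H_n$.
\end{proof}

\appendix
\section{Adjoint nilpotent displays}

The following statement is a formal consequence of the theorem of Zink and Lau
recalled in (F1). The proof uses patching and the standard argument of Rim and
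Schlessinger; the latter serves a similar purpose in \cite{HL}.

\begin{prop}\label{Pr:app}
\begin{enumerate}
\item[(i)] Every adjoint nilpotent display over $R$ is isomorphic to $\Phi(X)$ for a
$p$-divisible group $X$ over $R$.
\item[(ii)] For an admissible pair $X,X'$ the map
$\Hom(X,X')\to\Hom(\Phi(X),\Phi(X'))$ is bijective.
\item[(iii)] A complex $0\to X'\to Y\to X\to0$ of $p$-divisible groups is exact iff
its image under $\Phi$ is exact.
\end{enumerate}
\end{prop}

\begin{proof}
The locus where a display has no \'etale part is the zero set of $(V^N)^\sharp$
modulo $J$ for large $N$. The same holds for the multiplicative part and
$(F^N)^\sharp$. For an adjoint nilpotent display these two closed sets cover
$\Spec R$. So they can be defined by finitely generated ideals $\Fa_1$ and $\Fa_2$
with $\Fa_1\Fa_2=0$.

We fix two such ideals. For an $R$-algebra $S$ let $\mathscr X(S)$ be the groupoid
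of $p$-divisible groups over $S$ whose geometric fibres have no \'etale part over
the zero set of $\Fa_1$ and no multiplicative part over the zero set of $\Fa_2$. Let
$\mathscr Y(S)$ be the analogous groupoid of displays. We claim that
$\Phi:\mathscr X(S)\to\mathscr Y(S)$ is an equivalence for $S=R$.

By (F1) and duality it is an equivalence when $\Fa_1S=0$ or $\Fa_2S=0$. Both
$\mathscr X$ and $\mathscr Y$ transform a fibre product $S_1\times_{S_0}S_2$ along
surjective homomorphisms into a fibre product of groupoids. This follows from
Milnor patching for finitely generated projective modules, applied to these rings
and to their Witt rings. Hence we have an equivalence whenever
$\Fa_1S\cap\Fa_2S=0$.

The ideal $\Fb=\Fa_1\cap\Fa_2$ is killed by $\Fa_1+\Fa_2$, and in particular
$\Fb^2=0$. The preceding case therefore covers both $R'=R/\Fb$ and the trivial
square zero extension $R'[\Fb]=R'\oplus\Fb$. Let $\bar X\in\mathscr X(R')$, and
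choose a lift $X$ to $R$ by (F3). There is an isomorphism
\[
R\times_{R'}R\cong R\times_{R'}R'[\Fb]
\]
compatible with the first projections. Patching with $X$ thus identifies the
groupoid of lifts of $\bar X$ to $R$ with the groupoid of its lifts to $R'[\Fb]$.
The same holds for $\Phi(\bar X)$, compatibly with $\Phi$. So $\Phi$ induces an
equivalence between the lifts to $R$ of $\bar X$ and of $\Phi(\bar X)$. Together
with the equivalence over $R'$ this proves the claim.

The claim gives (i). It also shows that $\Phi$ is bijective on the automorphisms of
$X'\oplus X$. We deduce (ii) by encoding a homomorphism $g$ as the automorphism
$\left(\begin{smallmatrix}1&g\\0&1\end{smallmatrix}\right)$.

In (iii), both conditions can be checked on geometric fibres. For groups this is the
fibre criterion of flatness, applied to the $p^i$-torsion. For displays it is
Nakayama's lemma, applied to the projective modules $P$ and $P/Q$. Over an
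algebraically closed field the assertion is part of Dieudonn\'e theory.
\end{proof}

\end{document}
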